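\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\LNDP}{\texorpdfstring{LNDP$^\star$}{LNDP*}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A Simple Proof of the Optimal Error for Subgraph Counting\\
with Local Node Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

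\begin{document}
\maketitle

\begin{abstract}
Raskhodnikova, Smith, Wagaman, and Zavyalov recently determined how
accurately subgraphs can be counted under noninteractive \emph{local node
differential privacy}. For fixed privacy parameters and a $k$-node template
of maximum degree at least $2$, the optimal additive error on $n$-node graphs
is $\Theta(n^{k-1/2})$. We give a short, self-contained proof of this result.

The main simplification is in the lower bound. We observe that, on the known
hard instances, the number of \emph{homomorphisms} from the template is a
polynomial with nonnegative coefficients in three parameters. The resulting
monotonicity replaces the padding construction and the forward-difference
analysis of the original proof. A fourth-moment bound for a random walk then
suffices in place of a robust reconstruction theorem. The lower bound has
explicit constants and holds for every fixed $\eps>0$ and $\delta<1$.
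\end{abstract}

\section{Introduction}

In a distributed social network, participants know their own contacts and
may be unwilling to disclose them to anyone else. \emph{Local node
differential privacy}~\cite{RSWZa} adapts differential privacy~\cite{DMNS06}
to this situation. In its noninteractive form, written \LNDP, every node
sends one randomized report about its neighborhood to a server. Taken
together, the reports must reveal little about the edges at any one node.

A basic task for the server is to estimate $\#H(G)$, the number of copies of
a public $k$-node template $H$ in the $n$-node network $G$. For fixed privacy
parameters, a trusted curator can do this with node privacy and error
$O_k(n^{k-1})$ by adding Laplace noise. Raskhodnikova, Smith, Wagaman, and
Zavyalov~\cite{RSWZb} showed that the optimal error under \LNDP{} is
$\Theta_k(n^{k-1/2})$ whenever $H$ has a node of degree at least $2$. The
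harder half of their result is the lower bound, which combines a multistep
reduction with a reconstruction theorem of Dwork, McSherry, and
Talwar~\cite{DMT07}. We prove both halves by elementary arguments.

\subsection{Our Results}

The two theorems below are those of \cite{RSWZb}, with explicit constants.
We write $\Aut(H)$ for the automorphism group of $H$.

\begin{theorem}[Algorithm for subgraph counting]\label{thm:ub}
Let $\eps\in(0,1]$ and $n\ge k$. Let $H$ be a $k$-node graph whose smallest
vertex cover has size $\tau\ge1$. Some $(\eps,0)$-\LNDP{} algorithm $\cA_H$
satisfies, on every $n$-node graph $G$,
\[
\E\,|\cA_H(G)-\#H(G)|
\le \frac{2k}{|\Aut(H)|}\Big(\frac{\tau}{\eps}\Big)^{\tau}n^{k-\frac12}
=O_k\bigg(\frac{n^{k-\frac12}}{\eps^{k-1}}\bigg).
\]
\end{theorem}

The bound in \cite{RSWZb} has $O(\sqrt{k!})$ in place of $2k$, so it follows
from this one. (If $\tau=0$, the count does not depend on $G$.) Our main
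contribution is the proof of the matching lower bound.

\begin{theorem}[Error required for subgraph counting]\label{thm:lb}
Let $\eps>0$, $\delta\in[0,1)$, and $n\ge k$. Let $H$ be a $k$-node graph of
maximum degree at least $2$. If an $(\eps,\delta)$-\LNDP{} algorithm $\cA$
satisfies $\E\,|\cA(G)-\#H(G)|\le\alpha$ on every $n$-node graph $G$, then
\[
\alpha\ \ge\ \frac{(1-\delta)^2}{28\,e^{2\eps}}
\Big\lfloor\frac nk\Big\rfloor^{k-\frac12}-\binom k2 n^{k-1}.
\]
In particular, $\alpha=\Omega_k(n^{k-1/2})$ throughout the range $\eps\le1$,
$\delta\le\frac1{200}$ treated in \cite{RSWZb}.
\end{theorem}

\subsection{Our Techniques}

\subsubsection{Algorithm for Subgraph Counting}

We keep the algorithm of \cite{RSWZb}, which tests disjoint random $k$-tuples
of nodes for a copy of $H$, and shorten its analysis. Two independent
$k$-tuples intersect with probability at most $k^2/n$, so forcing them to be
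disjoint creates covariance at most $k^2/n$. One variance calculation then
covers both the sampling and the privacy noise.

\subsubsection{Lower Bound for Subgraph Counting}

We take two ingredients from \cite{RSWZb}. The first is the \emph{query
graph} $G[x,a]$, a blow-up of $H$ that encodes a secret $x\in\zo^m$ and a
query $a\in\zo^m$, where $m=\lfloor n/k\rfloor$. The second is the
\emph{mix-and-match} simulation, which originates in \cite{ELRS}: two runs of
the randomizers suffice to simulate the algorithm on $G[x,a]$ for every $a$.

The obstacle is that $\#H(G[x,a])$ depends nonlinearly on the inner product
$\inn{x,a}$ and on the weights $|x|$ and $|a|$. The proof in \cite{RSWZb}
isolates the inner product, so that a known lower bound for inner product
queries applies. To do so, it pads the vectors to make the weights public,
bounds a forward difference of the count by an injection between sets of
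copies, and inverts the count.

We never recover an inner product. We only show that distant secrets give
very different counts on a random query, and for this a one-sided inequality
is enough. To get it, we count homomorphisms rather than copies, which
changes the normalized count by just $O_k(n^{k-1})$. The nodes of $H$ can
then be placed independently, so the count is a polynomial in $|x|$, $|a|$,
and $\inn{x,a}$ with \emph{nonnegative coefficients}. For instance, for the
$4$-cycle and $n=4m$, the number of homomorphisms is
\[
2m^2\big[(m+|x|)^2+(m+|a|)^2+2(m+\inn{x,a})^2\big].
\]
Given two secrets, name them so that $|x|\ge|z|$. Whenever
$\inn{x,a}\ge\inn{z,a}$, every monomial is at least as large for $x$ as for
$z$. We may therefore discard all terms but the one linear in the inner
product, which leaves a simple random walk. Table~\ref{tab:compare} compares
the two proofs.

\begin{table}[ht]
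\centering\small
\begin{tabular}{lll}
\toprule
\textbf{Issue} & \textbf{Proof in \cite{RSWZb}} & \textbf{This proof}\\
\midrule
Unknown weight $|x|$ & padding and group privacy & assume $|x|\ge|z|$\\
Nonlinear count & forward differences and inversion & drop nonnegative terms\\
Error bounded only in expectation & Markov's inequality, twice & triangle inequality\\
Recovering the secret & \cite[Theorem 23]{DMT07} & fourth moment of a walk\\
\bottomrule
\end{tabular}
\caption{Steps in the lower bound. Both proofs use the query graph and
mix-and-match.}\label{tab:compare}
\end{table}

\subsection{Related Work}

\paragraph{Local privacy for graphs.}
The \LNDP{} model was introduced in \cite{RSWZa}. The proof in \cite{RSWZb}
is the only earlier proof of the $\Omega_k(n^{k-1/2})$ bound that we know of.
Neither that proof nor ours covers templates of maximum degree $1$. Under
local \emph{edge} privacy, Eden, Liu, Raskhodnikova, and Smith~\cite{ELRS}
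developed mix-and-match for triangle counting, and \cite{SPHH25} treated
larger templates. Chen and Peng~\cite{CP26} study interactive edge-private
subgraph counting and pass to homomorphism counts in one of their algorithms.

\paragraph{Classical tools.}
Decoding a secret by exhaustive search, with anticoncentration ruling out
distant candidates, goes back to Dinur and Nissim~\cite{DN03} and is also
used in \cite{ELRS}. Bounding the error of a decoder one coordinate at a time
is Assouad's method~\cite{Ass83}; see \cite{DJW18,ASZ21} for private
versions. The comparison of copies with homomorphisms and the expansion of
homomorphism counts in a blow-up are standard in graph limit
theory~\cite{Lov12}. The random walk estimate is the usual fourth-moment
proof of Khintchine's inequality (see, e.g., \cite{Ber97}). We prove what we
need of each.

\subsection{Organization}

Definitions appear in Section~\ref{sec:prelims}. Theorem~\ref{thm:ub} is
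proved in Section~\ref{sec:ub}, and Theorem~\ref{thm:lb} in
Section~\ref{sec:lb}. These two sections can be read independently.

\section{Preliminaries}\label{sec:prelims}

Graphs are simple and undirected. The template $H$ has node set
$[k]=\{1,\dots,k\}$, and the input $G$ has node set $[n]$. For bit vectors,
$|x|$ is the number of ones and $d(x,z)$ is the Hamming distance.

\begin{definition}[Subgraph and homomorphism counts]
A \emph{homomorphism} from $H$ to $G$ is a map $[k]\to[n]$ that sends edges
to edges. Let $h(G)$ be the number of homomorphisms divided by $|\Aut(H)|$.
The \emph{subgraph count} $\#H(G)$ is the number of injective homomorphisms
divided by $|\Aut(H)|$.
\end{definition}

At most $\binom k2n^{k-1}$ maps $[k]\to[n]$ fail to be injective, so
\begin{equation}\label{eq:hom}
|h(G)-\#H(G)|\le\eta:=\binom k2n^{k-1}.
\end{equation}

\subsection{Local Node Differential Privacy}

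Two graphs on $[n]$ are \emph{node neighbors} if all edges on which they
differ contain one common node. Distributions $P$ and $P'$ are
\emph{$(\eps,\delta)$-indistinguishable} if every event $S$ satisfies
$P(S)\le e^\eps P'(S)+\delta$ and $P'(S)\le e^\eps P(S)+\delta$.

\begin{definition}[\LNDP{} \cite{RSWZa}]
A noninteractive local algorithm first draws a public random string $\rho$.
Each node $v$ then applies a randomizer $\cR_{v,\rho}$ to its neighborhood,
using its own independent coins. The output is obtained by applying a
postprocessing algorithm $\cP$ to $\rho$ and the vector $\vec\cR_\rho(G)$ of
all $n$ reports. The algorithm is \emph{$(\eps,\delta)$-\LNDP} if, for each
$\rho$ and all node neighbors $G,G'$, the distributions of $\vec\cR_\rho(G)$
and $\vec\cR_\rho(G')$ are $(\eps,\delta)$-indistinguishable.
\end{definition}

The lower bound uses privacy only through the following standard fact.

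\begin{fact}\label{fact:couple}
Samples from two $(\eps,\delta)$-indistinguishable distributions can be
coupled so that they are equal with probability at least
$\beta:=(1-\delta)e^{-\eps}$.
\end{fact}

\begin{proof}
For every event $S$, we have
$P(S)-P'(S)\le P(S)-e^{-\eps}(P(S)-\delta)\le1-\beta$. So the total variation
distance is at most $1-\beta$, and a maximal coupling works.
\end{proof}

The algorithm uses \emph{debiased randomized response}~\cite{War65}. With
parameter $\gamma>0$, it flips a bit $b$ with probability $1/(e^\gamma+1)$ to
get $b'$, and reports $Y=((e^\gamma+1)b'-1)/(e^\gamma-1)$. Changing $b$
changes the probability of each report by a factor of at most $e^\gamma$.
Moreover,
\begin{equation}\label{eq:rr}
\E[Y]=b,\qquad
\E[Y^2]=b+\big(2\sinh(\gamma/2)\big)^{-2}\le1+\gamma^{-2}.
\end{equation}

\section{Algorithm for Subgraph Counting with \LNDP}\label{sec:ub}

\paragraph{The algorithm of \cite{RSWZb}.}
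Fix a vertex cover $C$ of $H$ of size $\tau$. Let $m=\lfloor n/k\rfloor$ and
$M=n(n-1)\cdots(n-k+1)/|\Aut(H)|$. Algorithm $\cA_H$ has three steps.
\begin{enumerate}
\item Cut the first $km$ entries of a public, uniformly random permutation of
$[n]$ into blocks $B_j=(v_{j,1},\dots,v_{j,k})$, for $j\in[m]$.
\item For $j\in[m]$ and $s\in C$, node $v_{j,s}$ checks whether it is
adjacent to $v_{j,t}$ for all neighbors $t$ of $s$ in $H$. It applies
debiased randomized response with parameter $\eps/\tau$ to this bit and
reports the result $Y_{j,s}$.
\item Output $M\bar Z$, where $\bar Z$ is the average of the $m$ products
$Z_j=\prod_{s\in C}Y_{j,s}$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
\emph{(Privacy.)} Fix the permutation. The edges at one node affect only the
$\tau$ bits computed in its block. Changing these edges thus changes the
probability of any vector of reports by a factor of at most
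$(e^{\eps/\tau})^\tau=e^\eps$.

\emph{(Accuracy.)} Call a tuple $(v_1,\dots,v_k)$ of distinct nodes
\emph{good} if $s\mapsto v_s$ is a homomorphism. A uniformly random such
tuple is good with probability $\mu=\#H(G)/M$. Given the permutation, the
reports are independent. Since $C$ covers every edge, the conditional mean of
$Z_j$ is the indicator that $B_j$ is good. Hence $\E[M\bar Z]=\#H(G)$. With
$K=(\tau/\eps)^\tau\ge1$, \eqref{eq:rr} also gives
\[
\Var(Z_j)\le(1+\tau^2/\eps^2)^\tau=K^2(1+\eps^2/\tau^2)^\tau\le eK^2 .
\]

Let $\ell\ne j$. Given $B_j$, block $B_\ell$ is a uniformly random tuple
conditioned on avoiding $B_j$. This conditioning excludes an event of
probability at most $k^2/n$, so $B_\ell$ is good with conditional probability
at most $\mu+k^2/n$. Thus
$\Cov(Z_j,Z_\ell)=\Pr[B_j,B_\ell\text{ both good}]-\mu^2\le k^2/n$.
As $m\ge n/(2k)$ and $k\ge2$,
\[
\Var(\bar Z)\le\frac{eK^2}{m}+\frac{k^2}{n}\le\frac{4k^2K^2}{n}.
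\]
The expected error is at most the standard deviation of $M\bar Z$, and
$M\le n^k/|\Aut(H)|$.
\end{proof}

For induced copies, take $C=[k-1]$ and let nodes check nonedges as well. The
same proof applies with $k-1$ in place of $\tau$.

\section{Error Required for Subgraph Counting with \LNDP}\label{sec:lb}

Fix $H$, $n$, and $\cA$ as in Theorem~\ref{thm:lb}. In
Section~\ref{sec:query}, we define the hard instances and derive the theorem
from two lemmas, which are proved in Sections~\ref{sec:sep}
and~\ref{sec:mix}.

\subsection{Query Graphs and the Main Argument}\label{sec:query}

Label $H$ so that $\{1,2\}$ and $\{1,3\}$ are edges, and let
$m=\lfloor n/k\rfloor$. Fix a partition of $[n]$ into parts
$U_1,\dots,U_k$, each of size at least $m$, with $U_1=[m]$.

\begin{definition}[Query graph \cite{RSWZb}]
For $x,a\in\zo^m$, the graph $G[x,a]$ has exactly the following edges. Each
node $i\in U_1$ is joined to all of $U_2$ if $x_i=1$, and to all of $U_3$ if
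$a_i=1$. For each edge $\{s,t\}$ of $H$ other than $\{1,2\}$ and $\{1,3\}$,
all of $U_s$ is joined to all of $U_t$.
\end{definition}

Associate with each secret $x$ the function $F_x(a)=h(G[x,a])$. For
$F\colon\zo^m\to\mathbb R$, let $\|F\|=\E_a|F(a)|$, where $a$ is uniform in
$\zo^m$. The first lemma says that distant secrets have distant functions.

\begin{lemma}[Separation]\label{lem:sep}
For all $x,z\in\zo^m$, we have
$\|F_x-F_z\|\ge\frac17\,m^{k-1}\sqrt{d(x,z)}$.
\end{lemma}

The second lemma lets us approximate all of $F_x$ from two runs of the
randomizers. Define
\[
V_x=\big(\rho,\ \vec\cR_\rho(G[x,\vec0]),\ \vec\cR_\rho(G[x,\vec1])\big),
\]
where the runs share the public string $\rho$ and have independent private
coins.

\begin{lemma}[Mix-and-match \cite{ELRS,RSWZb}]\label{lem:mix}
There is a randomized procedure that, given only $V_x$, outputs a function
$D\colon\zo^m\to\mathbb R$ such that, for all $x$ and $a$, the value $D(a)$
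is distributed as $\cA(G[x,a])$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Draw $x$ uniformly from $\zo^m$ and compute $D$ from $V_x$. Let $\hat x$ be
the lexicographically first vector minimizing $\|D-F_{\hat x}\|$. We bound
$\E[d(x,\hat x)]$ from both sides.

\emph{(Accuracy.)} By Lemma~\ref{lem:mix} and \eqref{eq:hom}, we have
$\E\|D-F_x\|\le\alpha+\eta$. By the triangle inequality and the choice of
$\hat x$, we have $\|F_x-F_{\hat x}\|\le2\|D-F_x\|$. Since
$\sqrt d\ge d/\sqrt m$ for $0\le d\le m$, Lemma~\ref{lem:sep} gives
\begin{equation}\label{eq:acc}
\tfrac17\,m^{k-3/2}\,\E[d(x,\hat x)]\le2(\alpha+\eta).
\end{equation}

\emph{(Privacy.)} Consider two secrets that differ only in coordinate $i$.
For each query, their graphs differ only in edges at node $i$. Use the same
$\rho$ for both secrets, and apply Fact~\ref{fact:couple} independently to
the two runs. The two values of $V$ then agree with probability at least
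$\beta^2$. When they agree, using the same coins for $D$ yields the same
$\hat x$, whose $i$th bit is wrong for one of the two secrets. Averaging over
all such pairs gives $\Pr[\hat x_i\ne x_i]\ge\beta^2/2$. Hence
$\E[d(x,\hat x)]\ge\beta^2m/2$.

Substituting into \eqref{eq:acc} gives
$\alpha\ge\frac{\beta^2}{28}\,m^{k-1/2}-\eta$, which is the stated bound.
\end{proof}

\subsection{Separation via Homomorphism Counts}\label{sec:sep}

\begin{claim}\label{clm:poly}
There is a polynomial $Q$ with nonnegative coefficients, depending only on
$H$ and the part sizes, such that for all $x,a\in\zo^m$,
\[
F_x(a)=m^{k-1}\inn{x,a}+Q\big(|x|,|a|,\inn{x,a}\big).
\]
\end{claim}

\begin{proof}
Group the homomorphisms from $H$ to $G[x,a]$ by the map $\pi\colon[k]\to[k]$
that records which part receives each node. Only maps $\pi$ that send edges
of $H$ to edges of $H$ can occur. Fix such a $\pi$, and place each node $v$
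somewhere in $U_{\pi(v)}$. An edge of $H$ is preserved automatically unless
$\pi$ sends it to $\{1,2\}$ or $\{1,3\}$. In those cases, it is preserved
exactly when its endpoint in $U_1$ is placed at some $i$ with $x_i=1$ or
$a_i=1$, respectively.

Each constraint involves only one node, so the numbers of choices multiply. A
node $v$ with $\pi(v)\neq1$ has $|U_{\pi(v)}|$ choices. A node with
$\pi(v)=1$ has $m$, $|x|$, $|a|$, or $\inn{x,a}$ choices, according to
whether it is subject to neither constraint, only the first, only the second,
or both. So each $\pi$ contributes a monomial with a positive coefficient.
Each $\pi\in\Aut(H)$ contributes $|U_2|\cdots|U_k|\cdot\inn{x,a}$, whose
coefficient is at least $m^{k-1}$. Sum over $\pi$ and divide by $|\Aut(H)|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
We may assume that $d:=d(x,z)\ge1$ and, by symmetry, that $|x|\ge|z|$. For
uniform $a$, the variable $W=\sum_i(x_i-z_i)(2a_i-1)$ is a sum of $d$
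independent uniform signs, and
\[
\inn{x,a}-\inn{z,a}=\tfrac12\big(W+|x|-|z|\big)\ge\tfrac12W.
\]
If $W\ge0$, each argument of $Q$ in Claim~\ref{clm:poly} is at least as large
for $x$ as for $z$, so $F_x(a)-F_z(a)\ge\frac12m^{k-1}W$. Since $W$ is
symmetric about $0$,
\[
\|F_x-F_z\|\ge\tfrac12m^{k-1}\,\E[\max(W,0)]=\tfrac14m^{k-1}\,\E|W|.
\]
Finally, $\E[W^2]=d$ and $\E[W^4]=3d^2-2d\le3d^2$. H\"older's inequality
$\E[W^2]^3\le(\E|W|)^2\,\E[W^4]$ therefore gives $\E|W|\ge\sqrt{d/3}$. The
lemma follows because $4\sqrt3<7$.
\end{proof}

\subsection{Simulating All Queries from Two Runs}\label{sec:mix}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
For each $a\in\zo^m$, assemble one report per node as follows.
\begin{itemize}
\item A node $i\in U_1$ has the same neighborhood in $G[x,a]$ as in
$G[x,a_i\vec1]$. Take its report from that run in $V_x$.
\item The neighborhood of a node in $U_2$ does not depend on $a$. Take its
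report from the run on $G[x,\vec0]$.
\item The neighborhood of any other node $v$ does not depend on $x$. Compute
it from $a$ and apply $\cR_{v,\rho}$ with fresh coins.
\end{itemize}
For fixed $x$, $a$, and $\rho$, these reports are independent, and each comes
from the correct randomizer applied to the correct neighborhood. They are
therefore distributed as $\vec\cR_\rho(G[x,a])$. Apply $\cP$ to obtain
$D(a)$.
\end{proof}

\end{document}
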